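\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Sets of matrices avoiding distance $1$ in a unitarily invariant norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a measurable set of $p\times q$ matrices avoiding distance $1$ in a unitarily invariant norm has density at most $\e^{-cpq}$, where $c>0$ is an absolute constant. This is optimal up to the value of $c$. Hence the measurable chromatic number is exponential in the dimension for the operator norm, for all Schatten and Ky Fan norms, and for all invariant norms on compact simple Lie algebras. The proof is a linear programming bound in which the usual measure on the unit sphere is replaced by a distribution of high order.
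\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real normed space of dimension $n$. A set $A\subset E$ \emph{avoids $1$} if no two of its points are at distance $1$. The upper density of a measurable set is the upper limit of the proportion of $[-R,R]^n$ that it occupies, in some fixed coordinates. Let $m_1(E)$ be the supremum of the upper densities of measurable sets avoiding $1$, and let $\chi_m(E)$ be the least number of such sets needed to cover $E$. Then $\chi_m(E)\geq 1/m_1(E)$, and
\begin{equation}\label{trivial}
4^{-n}\leq m_1(E)\leq 1/2 .
\end{equation}
For the lower bound, take a saturated packing of unit balls and halve the radii. For the upper bound, translate the set by a unit vector.

Larman and Rogers \cite{LR} introduced $m_1$ for Euclidean space, and Frankl and Wilson \cite{FW} proved that it decays exponentially there. Davies \cite{Dav} gives the Euclidean bound $(2+o(1))^{-n}$. Bachoc and Robins conjectured that $m_1(E)=2^{-n}$ when the unit ball tiles space by translations, and this is known for some families \cite{BBMP}.

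For an arbitrary norm, it is not known whether $m_1(E)$ is exponentially small. Finite configurations cannot decide this, because a typical norm has ordinary chromatic number at most $2n$ \cite{ABD}. On the other hand, as recalled in \cite{ABD}, the Frankl--Wilson theorem gives an exponential bound for all norms invariant under permutations of the coordinates.

We settle the question for the noncommutative counterpart of these norms. A norm on $\R^{p\times q}$ is \emph{unitarily invariant} if $\|UZV\|=\|Z\|$ for all $U\in O(p)$ and $V\in O(q)$. Equivalently, it is a symmetric norm of the singular values. Applying the Euclidean theorem to one row or one column gives $m_1\leq \e^{-c\max(p,q)}$. For square matrices this is only $\e^{-c\sqrt n}$, and we know of no better published bound for the operator norm. We obtain the correct order of the exponent.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $p,q\geq 1$ and every unitarily invariant norm on $E=\R^{p\times q}$,
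\[
m_1(E)\leq \e^{-cpq}\qquad\text{and}\qquad \chi_m(E)\geq \e^{cpq}.
\]
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $c'>0$ such that $m_1(E)\leq \e^{-c'\dim E}$ whenever $E$ is one of the following:
\begin{enumerate}
\item a space of complex or quaternionic $p\times q$ matrices with a unitarily invariant norm;
\item the space of real symmetric, real skew-symmetric or Hermitian $d\times d$ matrices, with a norm invariant under conjugation by $SO(d)$;
\item a compact simple Lie algebra with an $\operatorname{Ad}$-invariant norm.
\end{enumerate}
\end{corollary}

No smoothness of the norm is assumed. The constants that we obtain are very small, and the question for arbitrary norms remains open.

We work within the analogue of the Lov\'asz theta number due to Oliveira and Vallentin \cite{OV}. In Euclidean space, their bound comes from the Fourier transform of the surface measure of the sphere. Here a single orbit of $O(p)\times O(q)$ cannot play this role, since it is too weak at frequencies of rank one. Instead, we use the fact that the autocorrelation function of the set can be made to vanish \emph{near} the unit sphere. We can then cut it off at the sphere and differentiate it about $cpq$ times without creating boundary terms. The differential operators that we use have symbols of degree only $O(\max(p,q))$ in each singular value of the frequency, and averaging over the group compensates for this growth.

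\smallskip
\noindent{\bf Notations:} $|Z|$ is the Hilbert--Schmidt norm of a matrix, $\langle\cdot,\cdot\rangle$ is the associated real inner product, and $\|Z\|_{\op}$ is the operator norm. The sum of the $j$ largest singular values is $S_j(Z)$. We use Ky Fan's dominance theorem \cite[IV.2]{Bha}: if $S_j(Y)\leq S_j(Z)$ for all $j$, then $\|Y\|\leq\|Z\|$ in every unitarily invariant norm. Random orthogonal or unitary matrices, and random orthonormal frames, are uniformly distributed. Multiplying a norm by a constant does not change $m_1$.

\smallskip
Section \ref{sec-LP} sets up the linear programming bound. Section \ref{sec-square} treats square matrices and Section \ref{sec-long} treats matrices with $q$ much larger than $p$. Section \ref{sec-end} combines the two cases, and Section \ref{sec-open} lists some open problems.

\section{A linear programming upper bound for $m_1(E)$}\label{sec-LP}

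\begin{definition}
Let $\delta>0$. A smooth periodic function
$f(Z)=\sum_\Xi \widehat f(\Xi)\e^{i\langle \Xi,Z\rangle}$ on $E$ is \emph{$\delta$-admissible} if it vanishes on a neighborhood of the unit sphere and
\[
\widehat f\geq 0,\qquad \widehat f(0)=\delta^2,\qquad \sum_\Xi\widehat f(\Xi)\leq\delta .
\]
\end{definition}

In particular $|f|\leq\delta$. The next statement is the reduction of \cite{OV}, with an extra mollification.

\begin{theorem}\label{LP}
If $0<\delta_0<m_1(E)$, there is a $\delta$-admissible function with $\delta>\delta_0$.
\end{theorem}

\begin{proof}
Take a set avoiding $1$ with upper density greater than $\delta_0$. Choose a compact subset of its intersection with a suitable large cube, and repeat it periodically, leaving corridors of fixed width so that distinct copies are at distance more than $1$. This produces a closed periodic set $A$ that avoids $1$ and has density $\delta>\delta_0$. The set $A-A$ is closed, so it lies at positive distance from the unit sphere.

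Let $\varphi$ be the convolution of $\1_A$ with a smooth probability density of small support, and let $f(Z)$ be the mean value of $\varphi(X)\varphi(X+Z)$. Then $f$ vanishes near the unit sphere and $\widehat f=|\widehat\varphi|^2$. Since $0\leq\varphi\leq1$ and $\varphi$ has mean $\delta$, we have $\widehat f(0)=\delta^2$ and $f(0)\leq\delta$.
\end{proof}

\begin{lemma}\label{section}
If $F$ is a nonzero subspace of $E$, then $m_1(E)\leq m_1(F)$.
\end{lemma}

\begin{proof}
Let $A$ be as in the previous proof and let $X$ be uniform in a period cell. The expected proportion of any cube of $F$ occupied by $A-X$ is $\delta$. By Fatou's lemma, some $(A-X)\cap F$ has upper density at least $\delta$ in $F$.
\end{proof}

\section{Square matrices}\label{sec-square}

\begin{theorem}\label{square}
Let $d$ be sufficiently large and put $k=\lfloor d/(2\cdot10^9)\rfloor$. For every unitarily invariant norm on $E=\R^{d\times d}$, we have $m_1(E)\leq \e^{-k^2/5}$.
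\end{theorem}

Throughout this section $\ell=d-k$. We begin with two estimates for random frames.

\begin{lemma}\label{compress}
Let $Y$ be a real matrix with $d$ columns, and let $F$ be a random $d\times k$ orthonormal frame. Then
\[
\E\det(I+YFF^TY^T)^{2k}\leq\det\Big(I+\frac{24k}{d}\,YY^T\Big)^{2k}.
\]
\end{lemma}

\begin{proof}
Write a standard Gaussian $d\times k$ matrix as $N=FT$, where $T=(N^TN)^{1/2}$ is independent of $F$. The law of $T$ is invariant under conjugation by signed permutations, so $\E\wedge^jT$ is a scalar matrix $c_jI$. The smallest singular value of $N$ has mean at least $\sqrt d-\sqrt k\geq\sqrt d/2$ \cite[Theorem II.13]{DS}. Hence $c_j\geq(\sqrt d/2)^j$.

By the Cauchy--Binet formula, $\det(I+XX^T)=\sum_j|\wedge^jX|^2$. Its $2k$-th power is therefore a convex function of the minors of $X$. Jensen's inequality in $T$ gives
\[
\E\det(I+YFF^TY^T)^{2k}\leq\E\det\Big(I+\frac4d\,YNN^TY^T\Big)^{2k}.
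\]
We may assume that $Y$ is diagonal, with entries $y_a$. By Hadamard's inequality, the last determinant is at most $\prod_a(1+4y_a^2|N_a|^2/d)$, where the $N_a$ are the rows of $N$. The variables $|N_a|^2$ are independent, and
$\E|N_a|^{4k}=\prod_{0\leq i<2k}(k+2i)\leq(6k)^{2k}$. Minkowski's inequality concludes the proof.
\end{proof}

For a $d\times\ell$ matrix $Y$, let
\[
\Omega(Y)=\E\exp\big(-|Y-YR|^2/d\big),\qquad R\in O(\ell)\text{ random}.
\]

\begin{lemma}\label{decay}
Let $\Xi\in\R^{d\times d}$ have singular values $\xi_1\geq\dots\geq\xi_d$, and let $F$ be a random $d\times\ell$ orthonormal frame. Then
\[
\E\,\Omega(\Xi F)\leq\prod_{a=1}^d\Big(1+\frac{\xi_a^2}{2d^2}\Big)^{-d/64}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Xi$ is diagonal. If $x_1,\dots,x_d$ are the rows of $F$, then
\[
|\Xi F-\Xi FR|^2=\sum_a\xi_a^2\,|x_a-x_aR|^2 .
\]
Let $a\leq\lceil d/4\rceil$, and write $x_a=y+\sqrt{\beta_a}\,w$, where $y$ is in the span of $x_1,\dots,x_{a-1}$ and $w$ is a unit vector orthogonal to this span.

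The number $\beta_a$ is the squared distance from $e_a$ to $\ker F^T+\operatorname{span}(e_1,\dots,e_{a-1})$. The orthogonal group of $\operatorname{span}(e_a,\dots,e_d)$ preserves $\beta_1,\dots,\beta_{a-1}$ and the law of $\ker F^T$. So the $\beta_a$ are independent, with laws $\mathrm{Beta}(\frac{\ell-a+1}2,\frac k2)$.

Now condition on $F$ and on $x_1R,\dots,x_{a-1}R$. Then $x_a-yR$ is fixed, and $wR$ is uniform on the unit sphere of a subspace of dimension $\ell-a+1$. Choose a line in this subspace containing the projection of $x_a-yR$, and let $\beta'_a$ be the squared distance from $wR$ to this line. We get
\[
|x_a-x_aR|^2\geq\beta_a\beta_a',
\]
and the conditional law of $\beta'_a$ is $\mathrm{Beta}(\frac{\ell-a}2,\frac12)$. Thus all the variables $\beta_a,\beta'_a$ are independent.

Each of them has a law $\mathrm{Beta}(u,v)$ with $u\geq d/4$ and $u+v\leq d/2$. For $b=\lfloor d/8\rfloor$, its moment of order $-b$ is $\prod_{i=1}^b\frac{u+v-i}{u-i}\leq4^b$. By the reverse Minkowski inequality for the exponent $-b$, for every $t\geq0$,
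\[
\E\,\e^{-t\beta_a\beta_a'}\leq\E\Big(1+\frac{t\beta_a\beta'_a}{b}\Big)^{-b}\leq\Big(1+\frac t{16b}\Big)^{-b}.
\]
Take $t=\xi_a^2/d$ and multiply over $a\leq\lceil d/4\rceil$. The claim follows because $d/16\leq b\leq d/8$ and the $\xi_a$ are nonincreasing.
\end{proof}

For $B\in\R^{d\times d}$, let $B'$ be the symmetric part of its upper left $k\times k$ block, and let $B''$ consist of its last $\ell$ columns. The two lemmas combine into a bound that is uniform in the frequency.

\begin{lemma}\label{key}
Let $\Xi\in\R^{d\times d}$ and $B=U^T\Xi V$, where $U,V\in O(d)$ are random and independent. Then
\[
\E\big[\,|\det B'|^k\,\Omega(B'')^{1/2}\big]\leq(k/104)^{k^2}.
\]
\end{lemma}

\begin{proof}
Let $B_0$ be the upper left $k\times k$ block of $B$, and put $s=(k/104)^2$. By Weyl's inequalities, the singular values of $B'$ of indices $2j-1$ and $2j$ are at most the $j$-th singular value of $B_0$. Hence
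\[
|\det B'|^2\leq s^k\det(I+B_0B_0^T/s)^2 .
\]
Apply Lemma \ref{compress} to $V$ and then to $U$, and use Bernoulli's inequality:
\[
\E|\det B'|^{2k}\leq s^{k^2}\prod_a\Big(1+\frac{24^2\,104^2\,\xi_a^2}{d^2}\Big)^{2k}
\leq s^{k^2}\prod_a\Big(1+\frac{\xi_a^2}{2d^2}\Big)^{4\cdot24^2\cdot104^2k}.
\]
Our choice of $k$ ensures that $4\cdot24^2\cdot104^2k\leq d/64$. The result follows from Lemma \ref{decay} and the Cauchy--Schwarz inequality.
\end{proof}

We now choose a positive definite measure. Let $G$ be a $d\times\ell$ matrix with independent $N(0,1/d)$ entries. Then $\|G\|_{\op}\leq3$ with probability at least $1/2$ \cite[Theorem II.13]{DS}. Let $\pi$ be the law of the difference of two independent copies of $G$, each conditioned on this event. Let $\gamma$ be the law of a $d\times\ell$ matrix with independent $N(0,2/d)$ entries. Then $\widehat\pi\geq0$ and $\pi\leq4\gamma$. Both measures are invariant under right multiplication by $O(\ell)$. Define
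\[
\W=\big\{W\in\R^{d\times\ell}\ :\ \|W\|_{\op}\leq6,\ \ |S_j(W)-\E_\gamma S_j|\leq k\text{ for all }j\leq d\big\}.
\]
Each $S_j$ is $\sqrt d$-Lipschitz for $|\cdot|$, so Gaussian concentration gives
\begin{equation}\label{exceptional}
\pi(\W^c)\leq8d\,\e^{-k^2/4}.
\end{equation}

For $H$ in the space $\Sym_k$ of real symmetric $k\times k$ matrices, let $Z(H,W)$ be the $d\times d$ matrix whose first $k$ columns are $\binom H0$ and whose last $\ell$ columns are $W$. We rescale the norm so that
\[
\max_{W\in\W}\|Z(0,W)\|=1 .
\]

\begin{lemma}\label{geometry}
If $W\in\W$, $H\succeq0$ and $\tr H>14k$, then $\|Z(H,W)\|>1$.
\end{lemma}

\begin{proof}
Let $W^*$ attain the maximum above, and let $W'$ consist of the last $\ell$ rows of $W$. The matrix $H\oplus W'$ is the average of $Z=Z(H,W)$ and its conjugate by $I_k\oplus(-I_\ell)$. So $S_j(Z)\geq S_j(H\oplus W')$ for all $j$. For $j\leq k$,
\[
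S_j(Z)\geq\frac jk\tr H>6j\geq S_j(W^*).
\]
For $j>k$, deleting $k$ rows of $W$ changes $S_{j-k}$ by at most $6k$, and $S_j(W)-S_{j-k}(W)\leq6k$. Therefore
\[
S_j(Z)\geq\tr H+S_{j-k}(W')>2k+S_j(W)\geq S_j(W^*).
\]
All these inequalities are strict, so dominance gives $\|Z\|>\|Z(0,W^*)\|=1$.
\end{proof}

The last ingredient is G\aa rding's integral \cite{Gar}, see also \cite[Chapter VII]{FK}. There is a constant $\Gamma>0$ such that the positive measure
$d\lambda(H)=\Gamma^{-1}(\det H)^{(k-1)/2}dH$ on the positive definite cone of $\Sym_k$ satisfies
\[
\int\e^{-\tr(YH)}\,d\lambda(H)=(\det Y)^{-k}
\]
for all complex symmetric $Y$ with positive definite real part. Let $D$ be the differential operator with constant coefficients on $\Sym_k$ for which $D\e^{-\tr(YH)}=(\det Y)^k\e^{-\tr(YH)}$. If $h$ is smooth with compact support, Fourier inversion applied to $\e^{\tr H}h(H)$ gives
\begin{equation}\label{garding}
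h(0)=\int Dh\,d\lambda .
\end{equation}
The measure $\lambda$ is homogeneous of degree $k^2$ and $\int\e^{-\tr H}d\lambda=1$. Hence
\begin{equation}\label{volume}
\lambda\{\tr H\leq14k\}=\frac{(14k)^{k^2}}{(k^2)!}\leq\Big(\frac{14\e}k\Big)^{k^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{square}]
Let $f$ be $\delta$-admissible and put $g(Z)=\E f(UZV^T)$. With $B=U^T\Xi V$,
\begin{equation}\label{expansion}
g(Z(H,W))=\sum_\Xi\widehat f(\Xi)\,\E\,\e^{i\tr(B'H)+i\langle B'',W\rangle}.
\end{equation}
Since $\widehat f\geq0$ and $\widehat\pi\geq0$, the term $\Xi=0$ and \eqref{exceptional} give
\begin{equation}\label{lower}
\delta^2\leq\int g(Z(0,W))\,d\pi(W)\leq8d\,\e^{-k^2/4}\delta+\Big|\int_\W g(Z(0,W))\,d\pi(W)\Big|.
\end{equation}

By invariance of the norm, $g$ vanishes near the unit sphere. So $h=g\,\1_{\{\|Z\|\leq1\}}$ is smooth with compact support, and its derivatives are those of $g$ multiplied by the same indicator. Also $h=g$ at $Z(0,W)$ for $W\in\W$. By \eqref{garding}, the integral over $\W$ in \eqref{lower} equals $\int Q(H)\,d\lambda(H)$, where
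\[
Q(H)=\int\psi_H(W)\,D_H\big[g(Z(H,W))\big]\,d\gamma(W),\qquad
\psi_H=\1_\W\,\1_{\{\|Z(H,\cdot)\|\leq1\}}\,\frac{d\pi}{d\gamma}.
\]

We have $0\leq\psi_H\leq4$ and $\psi_H(WR)=\psi_H(W)$ for $R\in O(\ell)$. Thus, for every $d\times\ell$ matrix $Y$,
\[
\Big|\int\psi_H\,\e^{i\langle Y,W\rangle}d\gamma\Big|
=\Big|\int\psi_H\,\E_R\,\e^{i\langle YR,W\rangle}d\gamma\Big|
\leq4\Big(\int\big|\E_R\,\e^{i\langle YR,W\rangle}\big|^2d\gamma\Big)^{1/2}
=4\,\Omega(Y)^{1/2}.
\]
Differentiating \eqref{expansion} term by term and applying Lemma \ref{key}, we obtain
\[
|Q(H)|\leq4\sum_\Xi\widehat f(\Xi)\,\E\big[|\det B'|^k\,\Omega(B'')^{1/2}\big]\leq4\delta\,(k/104)^{k^2}.
\]
By Lemma \ref{geometry}, $Q(H)=0$ when $H\succeq0$ and $\tr H>14k$. Since $14\e/104<1/\e$, inequalities \eqref{volume} and \eqref{lower} yield
\[
\delta\leq8d\,\e^{-k^2/4}+4\,\e^{-k^2}\leq\e^{-k^2/5}
\]
for large $d$. Theorem \ref{LP} finishes the proof.
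\end{proof}

\section{Long rectangular matrices}\label{sec-long}

When $q$ is much larger than $p$, we need a positive definite measure whose singular values cluster at the top of their range. We pass to complex matrices, where the group average is a determinant, and we allow the measure to be signed. Fix $r=10^{-8}$.

\begin{theorem}\label{long}
There is an absolute constant $L$ with the following property. If $q\geq Lp$ and $E=\C^{p\times q}$ carries a norm invariant under $U(p)\times U(q)$, then $m_1(E)\leq\e^{-r^2pq/16}$.
\end{theorem}

Throughout this section, $q/p$ is assumed larger than a sufficiently large absolute constant, and $\nu=q-p$. For integers $\mu\geq1$, consider the normalized Bessel functions
\[
\J_\mu(x)=\sum_{t\geq0}\frac{(-x)^t}{t!\,(\mu+1)_t}=\mu!\,x^{-\mu/2}J_\mu(2\sqrt x),
\]
where $(\cdot)_t$ is the rising factorial. The Fourier transform of the uniform measure on the sphere of radius $\sqrt s$ in $\R^{2\mu+2}$ is $\J_\mu(s|\xi|^2/4)$. For $x\geq0$, we have \cite{Wat}
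\begin{gather}
|\J_\mu(x)|\leq\min(1,\ \mu!\,x^{-\mu/2}),\qquad \J_\mu'=-\J_{\mu+1}/(\mu+1),\label{B1}\\
x\J_\mu(x)=\mu(\mu-1)\big(\J_{\mu-1}(x)-\J_{\mu-2}(x)\big)\qquad(\mu\geq3).\label{B2}
\end{gather}
Moreover $\J_\mu(x)=\prod_i(1-x/x_i)$, with $x_i>\mu^2/4$ and $\sum_i1/x_i=1/(\mu+1)$. Hence
\begin{equation}\label{B3}
\J_\mu>0\ \text{ on }[0,\mu^2/4],\qquad \J_\mu(x)\geq\e^{-2x/\mu}\ \text{ on }[0,\mu^2/8].
\end{equation}

Let $Z,\Xi\in\C^{p\times q}$ have singular values $\sqrt{s_a}$ and $2\sqrt{y_b}$ respectively, and put $\Delta(s)=\prod_{a<b}(s_b-s_a)$. The Berezin--Karpelevich formula \cite{BK,GW} states that, for random $U\in U(p)$ and $V\in U(q)$,
\begin{equation}\label{BKformula}
\E\,\e^{i\langle\Xi,UZV\rangle}=(-1)^{\binom p2}\,\kappa\,\frac{\det\big(\J_\nu(s_ay_b)\big)}{\Delta(s)\Delta(y)},\qquad
\kappa=\prod_{t=0}^{p-1}t!\,(\nu+1)_t .
\end{equation}
Quotients by $\Delta$ are extended by continuity.

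The next lemma gives a measure whose Fourier transform is a product over the singular values of the frequency. This product structure is that of the P\'olya ensembles of random matrix theory \cite{FKK}.

\begin{lemma}\label{measure}
There are a function $\omega\geq0$ on $[0,\infty)$ with $\omega(0)\geq1$, and signed measures $w_0,\dots,w_{p-1}$ on $[0,1]$, such that
\[
\int\J_\nu(sy)\,dw_t(s)=y^t\omega(y),\qquad
|w_t|([0,1])\leq2(8q^2)^t,\qquad
|w_t|([0,1-r])\leq2(8q^2)^t\e^{-rq/8}.
\]
\end{lemma}

\begin{proof}
Put $\mu=q+p$ and $\eta=\mu!\,(2/\mu)^\mu(16\mu/p)^p$. By Stirling's formula, $\eta\leq\e^{-q/4}$ when $q/p$ is large. Define
\[
\omega(y)=\J_\mu(y)+\eta\int_0^{1/4}\tau^{p-1}\J_\mu(\tau y)^2\,d\tau .
\]
Then $\omega(0)\geq1$, and $\omega>0$ on $[0,\mu^2/4]$ by \eqref{B3}. For $y\geq\mu^2/4$, put $\tau_0=p\mu/(16y)\leq1/4$. By \eqref{B3}, the integral is at least
\[
\e^{-p/4}\,\frac{\tau_0^p}p\geq\Big(\frac{\tau_0}4\Big)^p=\Big(\frac p{16\mu}\Big)^p\Big(\frac{\mu^2}{4y}\Big)^p .
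\]
By \eqref{B1}, $|\J_\mu(y)|\leq\mu!\,(2/\mu)^\mu(\mu^2/4y)^p$. So $\omega\geq0$ everywhere.

Let $t<p$. By \eqref{B2}, $y^t\J_\mu(y)$ is a linear combination of the functions $\J_{\nu+b}(y)$ with $2\leq b\leq2p$. The absolute values of the coefficients have sum at most $(2\mu^2)^t\leq(8q^2)^t$. Comparing power series shows that $\J_{\nu+b}(y)=\E\,\J_\nu(sy)$, where $s$ has law $\mathrm{Beta}(\nu+1,b)$. For this law, Chernoff's bound gives
\[
\Pr(s\leq1-r)=\Pr\big(\mathrm{Bin}(\nu+b,r)\leq b-1\big)\leq\e^{-rq/8},
\]
since $\nu\geq q/2$ and $b\leq rq/8$. This accounts for the first term of $y^t\omega(y)$.

The second term is
\[
\eta\int_0^{1/4}\tau^{p-1-t}\,\big[(\tau y)^t\J_\mu(\tau y)\big]\,\J_\mu(\tau y)\,d\tau .
\]
With $y=|\xi|^2/4$, each of the last two factors is the Fourier transform of a radial measure on the ball of radius $\sqrt\tau\leq1/2$ in $\R^{2\nu+2}$. Their convolution is supported in the unit ball. So the second term is represented by a measure on $[0,1]$ of total variation at most $\eta(8q^2)^t$. Adding the two measures proves the lemma.
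\end{proof}

We rescale the norm so that a matrix with all singular values equal to $1$ has norm $1$. Write $\|s\|$ for the norm of a matrix with singular values $\sqrt{s_1},\dots,\sqrt{s_p}$. By dominance,
\begin{equation}\label{sandwich}
\frac1p\sum_a\sqrt{s_a}\leq\|s\|\leq\max_a\sqrt{s_a}.
\end{equation}
Given a $\delta$-admissible function $f$, define on $[0,\infty)^p$ the smooth function
\[
F(s)=\sum_\Xi\widehat f(\Xi)\,\frac{\det\big(\J_\nu(s_ay_b)\big)}{\Delta(y)},
\]
where $y$ is attached to $\Xi$ as above. By \eqref{BKformula}, $F(s)=\pm\kappa^{-1}\Delta(s)\,\E f(UZV)$. So $F$ vanishes near the set $\{\|s\|=1\}$, and
\begin{equation}\label{crude}
|F|\leq\delta/\kappa\quad\text{on }[0,1]^p .
\end{equation}
Near the corner $(1,\dots,1)$, much more is true.

\begin{lemma}\label{corner}
If $s\in[0,1]^p$ has at most $rp$ coordinates smaller than $1-r$, then $|F(s)|\leq\e^{-pq}\,\delta/\kappa$.
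\end{lemma}

\begin{proof}
Let $I=\{a:s_a\geq1-r\}$, so that $|I|\geq(1-r)p\geq p/2$. Put $m=\lfloor q/2\rfloor$ and $D=\prod_{a\in I}\partial_{s_a}^m$.

\smallskip
\noindent{\sl First step: a bound for $DF$.} If $M\geq2i$, then \eqref{B1} gives $x^i|\J_M(x)|\leq M^{2i}$, as one sees by considering $x\leq M^2$ and $x\geq M^2$ separately. Hence, for $i\leq m$ and $\nu\leq\mu\leq q$,
\[
\big|x^i\J_\mu^{(i)}(x)\big|\leq(\mu+i)^{2i}/\mu^i\leq(4q)^i .
\]
For $t<p$, we have $\partial_y^t\J_\nu(uy)=(-u)^t\J_{\nu+t}(uy)/(\nu+1)_t$. Leibniz's rule then yields, for $u>0$ and $y\geq0$,
\[
\big|\partial_y^t\J_\nu(uy)\big|\leq\frac{u^t}{(\nu+1)_t},\qquad
\big|\partial_u^m\partial_y^t\J_\nu(uy)\big|\leq\frac{u^t}{(\nu+1)_t}\Big(\frac{5q}u\Big)^m .
\]
For smooth functions $\phi_1,\dots,\phi_p$, the quotient $\det(\phi_a(y_b))/\Delta(y)$ is the determinant of the divided differences $\phi_a[y_1,\dots,y_{t+1}]$, $0\leq t<p$. Each of these is bounded by $\sup|\phi_a^{(t)}|/t!$. Expanding the determinant, we obtain
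\[
|DF(u)|\leq\frac\delta\kappa\,p!\,\prod_a\max(1,u_a)^p\,\prod_{a\in I}\Big(\frac{5q}{u_a}\Big)^m .
\]
If $\|u\|\leq1$, then $\prod_a\max(1,u_a)\leq\exp(2\sum_a\sqrt{u_a})\leq\e^{2p}$ by \eqref{sandwich}. In that case
\begin{equation}\label{DF}
|DF(u)|\leq\frac\delta\kappa\,\e^{3p^2}\prod_{a\in I}\Big(\frac{5q}{u_a}\Big)^m .
\end{equation}

\noindent{\sl Second step: integration from the boundary.} The function $F\,\1_{\{\|\cdot\|\leq1\}}$ is smooth with bounded support, and it equals $F$ at $s$ by \eqref{sandwich}. Taylor's formula in each variable of $I$ gives
\[
|F(s)|\leq\int_P|DF(s+x)|\prod_{a\in I}\frac{x_a^{m-1}}{(m-1)!}\,dx,\qquad
P=\{x\in[0,\infty)^I:\|s+x\|\leq1\}.
\]
On $P$ we have $x_a\leq p^2$. Also $\sum_a\sqrt{s_a}\geq(1-2r)p$, so \eqref{sandwich} implies
\[
\sum_{a\in I}\frac{x_a}{s_a+x_a}\leq3\sum_{a\in I}\big(\sqrt{s_a+x_a}-\sqrt{s_a}\big)\leq6rp .
\]
The geometric mean of the numbers $x_a/(s_a+x_a)$ is therefore at most $12r$. We have $s_a\geq1/2$ on $I$ and $(5q)^m/(m-1)!\leq m\,41^m$. Thus \eqref{DF} gives
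\[
|F(s)|\leq\frac\delta\kappa\,\e^{3p^2}\big[2mp^2\,41^m(12r)^{m-1}\big]^{|I|}.
\]
Since $41\cdot12r<\e^{-10}$, the bracket is at most $\e^{-4q}$ for large $q$. Hence the right hand side is at most $\e^{3p^2-2pq}\delta/\kappa\leq\e^{-pq}\delta/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Let $w=w_0\otimes\dots\otimes w_{p-1}$. By multilinearity of the determinant and Lemma \ref{measure},
\[
\int F\,dw=\sum_\Xi\widehat f(\Xi)\,\frac{\det\big(y_b^{a-1}\omega(y_b)\big)}{\Delta(y)}
=\sum_\Xi\widehat f(\Xi)\prod_b\omega(y_b)\geq\delta^2 .
\]
The total variation of $w$ is at most $T=\prod_{t<p}2(8q^2)^t$. The points with more than $rp$ coordinates smaller than $1-r$ carry variation at most $2^p\e^{-r^2pq/8}\,T$. Using \eqref{crude} at these points and Lemma \ref{corner} elsewhere, we get
\[
\delta\leq\frac T\kappa\Big(\e^{-pq}+2^p\e^{-r^2pq/8}\Big).
\]
Finally $(\nu+1)_t\geq(q/2)^t$, so for large $q/p$,
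\[
\frac T\kappa\leq\prod_{t<p}\frac{2(16q)^t}{t!}\leq2^p\Big(\frac{16\e q}p\Big)^{p^2}\leq\e^{r^2pq/32}.
\]
Since also $2^{p+1}\leq\e^{r^2pq/32}$, we obtain $\delta\leq\e^{-r^2pq/16}$. Theorem \ref{LP} finishes the proof.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec-end}

By transposition we may assume $p\leq q$. By \eqref{trivial}, any bounded range of dimensions is handled by decreasing $c$.

If $q\leq4Lp$, the space $E$ contains $\R^{p\times p}$ with a unitarily invariant norm. Since $p^2\geq pq/(4L)$, the theorem follows from Lemma \ref{section} and Theorem \ref{square}.

Suppose $q>4Lp$, and put $p'=\max(1,\lfloor p/2\rfloor)$ and $q'=\lfloor q/2\rfloor$. For $p\geq2$, representing complex numbers by real $2\times2$ matrices embeds $\C^{p'\times q'}$ in $E$, and the induced norm is invariant under $U(p')\times U(q')$. For $p=1$ the norm is Euclidean, and the same conclusion holds. We have $q'\geq Lp'$ and $p'q'\geq pq/9$, so Lemma \ref{section} and Theorem \ref{long} apply. \qed

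\begin{proof}[Proof of Corollary \ref{cor}]
In case (1), restrict to real matrices and use Lemma \ref{section}.

In case (2), we may assume $d\geq3$ by \eqref{trivial}. Put $b=\lfloor(d-1)/2\rfloor$ and consider the subspace of matrices
\[
\begin{pmatrix}0&X&0\\ \pm X^T&0&0\\ 0&0&0\end{pmatrix},\qquad X\in\R^{b\times b},
\]
with the sign appropriate to $E$. Given $U,V\in O(b)$, choose a diagonal sign matrix $S$ with $U\oplus V\oplus S\in SO(d)$. Conjugation by this matrix sends $X$ to $UXV^T$. So the induced norm on $\R^{b\times b}$ is unitarily invariant. Since $b\geq d/4$, Theorem \ref{main} and Lemma \ref{section} give the result.

In case (3), each of $\mathfrak{so}(d)$, $\mathfrak{su}(d)$ and $\mathfrak{sp}(d)$ has dimension at most $3d^2$ and contains $\mathfrak{so}(d)$, on which the norm is $SO(d)$-invariant. So case (2) applies. The five exceptional algebras are covered by \eqref{trivial}.
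\end{proof}

\section{Open problems}\label{sec-open}

\begin{enumerate}
\item Is $m_1(E)\leq\e^{-c\dim E}$ for every norm? Our proof needs a group of isometries whose orbits have Fourier decay, and a general norm has none.

\item Is the ordinary chromatic number of $\R^{d\times d}$ with the operator norm exponential in $d^2$? The cutoff at the unit sphere relies on the regularity of Lebesgue measure, so our argument gives no information on arbitrary colorings.

\item What is the best constant in Theorem \ref{main} for the operator norm? In particular, does $m_1\leq2^{-pq}$ hold, as it does for the commutative analogue $\ell_\infty^n$?
\end{enumerate}

\end{document}
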